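\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\de{\delta}
\newcommand\la{\lambda}
\newcommand\si{\sigma}
\newcommand\z{\zeta}
\newcommand\eps{\varepsilon}
\newcommand\Om{\Omega}
\newcommand\Th{\Theta}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\E{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\LL{\mathcal L}
\newcommand\T{\mathcal T}
\newcommand\wt{\widetilde}
\newcommand\LaN{\Lambda^N_{N-1}}
\newcommand\const{\operatorname{const}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Macdonald-level beta ensembles]{Macdonald-level beta ensembles: sharp rate of the large-$N$ transition and the tail process}
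\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Olshanski proved that the $(q,t)$-deformed hypergeometric $N$-particle ensembles have a weak limit as $N\to\infty$. We show that the total variation distance between the law of the $n$ outermost particles and its limit has exact order $t^{N-n}$, uniformly in $1\le n\le N$. We also settle two questions from his paper. The limit measure has no atoms for any $q,t\in(0,1)$. Its dilations by $r^{-n}$ converge to a tail process if and only if $r$ is an integer power of both $q$ and $t$. In particular, for $t=q^2,q^3,\dots$ the tail process exists, but it breaks the symmetry of the $q$-lattice.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the discrete beta ensembles with Macdonald parameters $(q,t)$ introduced by Olshanski in \cite{O2}. His main theorem says that they converge weakly to a point process with infinitely many particles. We find the exact rate of this convergence in a much stronger metric, and we determine how the limit process behaves near its accumulation point.

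For $t=q$ the ensembles are determinantal. In this case the limit process and its correlation kernel were found by Gorin and Olshanski \cite{GO}. Cuenca, Gorin, and Olshanski \cite{CGO} used the kernel to construct the tail process and to prove the absence of atoms. For general $(q,t)$ there is no such kernel, and the limit measure was obtained in \cite{O2} from an abstract boundary theorem \cite{O1}. In the degenerate series it is also the stationary measure of a Markov process \cite{O3}. As far as we know, no rate of convergence has been given, and the questions about atoms and the tail process raised in \cite[\S1.4, items 5 and 6]{O2} have remained open for all $t\ne q$.

\subsection{The model}

Fix $q,t\in(0,1)$ and $\z_-<0<\z_+$, and put $\tau:=\log_qt$, $\rho:=\z_-/\z_+$. We write $(u;q)_\infty:=\prod_{i\ge0}(1-uq^i)$, with several arguments denoting a product, and $\theta(u):=(u,q/u;q)_\infty$.

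\subsubsection{Configurations}
A \emph{configuration} is a set $X=X^+\cup X^-$, where each $X^\pm$ is an empty, finite, or infinite sequence of \emph{particles}
\begin{equation}\label{conf}
x^\pm_i=\z_\pm t^{i-1}q^{\la^\pm_i},\qquad \la_i^\pm\in\Z,\quad \la^\pm_1\le\la^\pm_2\le\cdots.
\end{equation}
Let $\Om_N$ be the set of configurations with $N\le\infty$ particles, and let $\wt\Om$ be the union of these sets. A basic neighborhood of $X$ in $\wt\Om$ consists of the configurations that agree with $X$ outside a given interval around $0$.

We list the particles as $x_1\succ x_2\succ\cdots$, where $x\succ y$ means that $|x|>|y|$ or $x=-y>0$. This is the variational series of \cite{GO}. We call $A_n:=(x_1,\dots,x_n)\in\Om_n$ the \emph{head} of $X$ of length $n$. The numbers of positive and negative particles in $A_n$ are denoted by $k_n$ and $l_n$. Among any three particles two have the same sign, so
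\begin{equation}\label{sparse}
x_j/x_i\in[-1,t],\qquad |x_j/x_i|\le t^{\lfloor (j-i)/2\rfloor}\qquad (i<j).
\end{equation}

\subsubsection{Hypergeometric measures}
Let $\ga=\bar\de\in\C\setminus\R$, and let $(\al,\be)$ be of one of two types:
\begin{itemize}
\item \emph{principal series}: $\al=\bar\be\in\C\setminus\R$ and $\al\be<q\ga\de$;
\item \emph{degenerate series}: $\al\in\z_+^{-1}q^\Z$ and $\be\in\z_-^{-1}q^\Z$.
\end{itemize}
Put $w(x):=(\al x,\be x;q)_\infty$ and
\begin{gather*}
\phi(u):=(1-u)\frac{(qu/t;q)_\infty}{(tu;q)_\infty},\qquad
\psi(u):=|u|^{2\tau-1}\frac{\theta(tu)}{\theta(t/u)}\quad(u<0),\\
V(X):=\prod_{\substack{x,y\in X\\ y<x,\ x>0}}x^{2\tau}\phi(y/x)\prod_{\substack{x,y\in X\\ y<x<0}}|y|^{2\tau}\phi(x/y),\qquad
C_N(k):=\prod_{i=1}^k\prod_{h=1}^{N-i}\psi(\rho t^{h-i}).
\end{gather*}
The \emph{hypergeometric measure} of \cite[\S6.2]{O2} is the probability measure on $\Om_N$ given by
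\begin{equation}\label{MN}
M_N(X)\ \propto\ C_N(|X^+|)\,V(X)\prod_{x\in X}\frac{|x|\,w(x)}{|(\ga t^{1-N}x;q)_\infty|^2}.
\end{equation}
The main theorem of \cite[\S6.4]{O2} states that $M_N$ converges weakly on $\wt\Om$ to a probability measure $M_\infty$ concentrated on $\Om_\infty$.

\subsection{The main results}

All three theorems below concern arbitrary $q,t\in(0,1)$ and both series. Positive constants $C,c$ may depend on the parameters of the model, but not on $N$, $n$, or the configuration. The notation $f\asymp g$ means $cg\le f\le Cg$. We write $\|\mu-\mu'\|:=\sup_E|\mu(E)-\mu'(E)|$, and $M^{[n]}$ denotes the law of $A_n$ under $M$.

\begin{theorem}\label{thmA}
For all $1\le n\le N$,
$$
c\,t^{N-n}\le\big\|M_N^{[n]}-M_\infty^{[n]}\big\|\le C\,t^{N-n}.
$$
The constant $C$ depends only on $q$ and $t$.
\end{theorem}

Weak convergence says that this distance tends to $0$ for each fixed $n$. By Theorem \ref{thmA} it tends to $0$ exactly when $N-n\to\infty$.

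Next we describe the limit measure. If $\tau$ is irrational, put $p:=1-|\arg\ga|/\pi$, where $\arg\ga\in(-\pi,\pi)$. If $\tau$ is rational, the group $\Gamma:=q^\Z t^\Z$ is discrete, and we put
$$
p:=\frac{I_+}{I_++I_-},\qquad I_\pm:=\sum_{x\in\z_\pm\Gamma}\frac{|x|}{|1-\ga x|^2}.
$$

\begin{theorem}\label{thmB}
{\rm(i)} The measure $M_\infty$ has no atoms.

{\rm(ii)} $M_\infty$-almost surely, $\log_t|x_n|=n+O(\sqrt{\log n})$.

{\rm(iii)} $M_\infty$-almost surely, the proportion $k_n/n$ of positive particles tends to $p$.
\end{theorem}

Finally we zoom in at $0$. Convergence in law refers to the vague topology for point processes on $\R\setminus\{0\}$.

\begin{theorem}\label{thmC}
Let $X$ have law $M_\infty$.

{\rm(i)} For $r\in(0,1)$, the processes $r^{-n}X$ converge in law as $n\to\infty$ if and only if $r\in q^\Z\cap t^\Z$. In particular, they never converge if $\tau$ is irrational.

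{\rm(ii)} Let $\tau=a/b$ in lowest terms and $Q:=q^a=t^b$. The limit law $\T$ of $Q^{-n}X$ does not depend on $(\al,\be)$. For every $R>0$, the law of $(Q^{-n}X)\cap[-R,R]$ converges exponentially fast in total variation.

{\rm(iii)} The image of $\T$ under dilation by $r>0$ equals $\T$ if $r\in Q^\Z$, and is singular with respect to $\T$ otherwise.
\end{theorem}

\subsection{Method of proof}

The measures $M_N$ and $M_{N-1}$ are related by a stochastic matrix \cite{O1,O2}. Under this matrix, the expected characteristic polynomial of the new configuration is a $t$-derivative of the old one. We evaluate this identity at a particle. By interlacing no cancellation occurs there, and we obtain upper and lower bounds for the probability that the particle moves. This gives the upper bound in Theorem \ref{thmA}.

The rest uses the \emph{displacements}
\begin{equation}\label{vn}
v_n:=\log_q|\ga x_n|-\tau(n-1).
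\end{equation}
In these variables the weight \eqref{MN} is essentially $\prod q^{v_n^2}$ times an exponentially decaying interaction. Summing out the inner particles by a $q$-Selberg formula, we find the $M_\infty$-probability of a head up to uniformly bounded factors. The resulting expression supplies a Lyapunov function for the Markov chain $A_1,A_2,\dots$, and a coupling then produces the tail process.

\subsection{Comments and open questions}

1. Theorem \ref{thmB}(i) confirms the expectation in \cite[\S1.4, item 5]{O2}. Item 6 there suggests that for $\tau=2,3,\dots$ there is a tail process like the one in \cite{CGO}, which is invariant under $x\mapsto qx$. Theorem \ref{thmC} constructs the process and shows that its period is $t$ rather than $q$. The laws of $q^{-n}X$ have $\tau$ mutually singular limit points, and $q$-invariance is restored by averaging them.

2. For $t=q$, the absence of atoms and the weak convergence to $\T$ are due to \cite{CGO}, which treats the nondegenerate series with $\al\be<q^2\ga\de$. In that case $p:(1-p)$ is the ratio of the two diagonal values of the elliptic tail kernel.

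3. The stabilization of outer particles underlies the descriptions of boundaries in \cite{G,GO,C,O1}. Proposition \ref{move} is a quantitative form of it. It yields the upper bound of Theorem \ref{thmA} for every coherent system in the sense of \cite{O1}. The $q=1$ counterpart of the identity \eqref{char} was used by Gorin and Marcus \cite{GM}.

4. In logarithmic coordinates the model resembles a one-dimensional Coulomb gas with a neutralizing background. Symmetry breaking is known for that gas (Kunz \cite{K}), and for Laughlin states and Coulomb systems on a cylinder \cite{JLS,AJJ}. Its connection with bounded fluctuations was established by Aizenman, Goldstein, and Lebowitz \cite{AGL}. The use of displacements, and of their mean as an order parameter, comes from this literature. The contraction argument in Proposition \ref{mixing} is that of the weak Harris theorem of Hairer, Mattingly, and Scheutzow \cite{HMS}.

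5. We do not compute the correlation functions of $\T$. For irrational $\tau$ we expect the law of $t^{-n}X$ to approach a continuous function of $n\tau\bmod1$, but we do not prove this.

\subsection{Organization of the paper}

Section \ref{s2} proves the upper bound in Theorem \ref{thmA}. Section \ref{s3} contains the main computation. In section \ref{s4} we deduce the lower bound and Theorem \ref{thmB}. Theorem \ref{thmC} is proved in section \ref{s5}.

\section{Stochastic links and the upper bound}\label{s2}

\subsection{Preliminaries}

We use the following properties of the stochastic matrices $\LaN$ of format $\Om_N\times\Om_{N-1}$ constructed in \cite{O1}. Fix $X\in\Om_N$, and let $Y$ have law $\LaN(X,\cdot)$.

\begin{itemize}
\item[(L1)] If $y_i^\pm$ exists, then $x_i^\pm$ exists and $y^\pm_i\in x^\pm_iq^{\Z_{\ge0}}$. If $x^\pm_{i+1}$ exists, then $y_i^\pm$ exists and $|y^\pm_i|\ge|x^\pm_{i+1}|/t$.
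\item[(L2)] The elementary symmetric polynomials satisfy $\E\,e_j(Y)=\frac{1-t^{N-j}}{1-t^N}\,e_j(X)$ for $0\le j<N$.
\item[(L3)] $M_N\LaN=M_{N-1}$.
\end{itemize}

Here (L1) is \cite[Theorem A(i)]{O1}, (L2) is the case of one-column partitions in \cite[Theorem A(ii)]{O1}, and (L3) is the coherency relation of \cite[\S6.3]{O2}.

By (L1), $y_j\preceq x_j$ for all $j$. Hence $X$ and $Y$ have the same head of length $n$ as soon as $x_1,\dots,x_n\in Y$. With $\chi_X(z):=\prod_{x\in X}(z-x)$, property (L2) reads
\begin{equation}\label{char}
\E\,\chi_Y(z)=\frac{\chi_X(z)-\chi_X(tz)}{(1-t^N)z}.
\end{equation}

\subsection{The probability that a particle moves}

Put $q_*:=\max(q,t)$. In this subsection constants depend only on $q,t$.

\begin{lemma}\label{prod}
Let $S$ be a finite subset of a configuration and $z\in\R\setminus\{0\}$. Then
$$
\prod_{y\in S}\frac{|z-y|}{\max(|z|,|y|)}\le(-1;t)_\infty^2.
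$$
If $\min(y/z,z/y)\le q_*$ for all $y\in S$ of the same sign as $z$, then the product is at least $(q_*;t)^2_\infty$.
\end{lemma}

\begin{proof}
Each factor is $1\mp\min(|y/z|,|z/y|)$, with the minus sign when $yz>0$. Split $S$ into four groups according to the sign of $y$ and to whether $|y|\le|z|$. Within a group, list the numbers $\min(|y/z|,|z/y|)$ in decreasing order. Each is at most $t$ times the preceding one, and both bounds follow.
\end{proof}

\begin{proposition}\label{move}
Let $X\in\Om_N$, $1\le n<N$, and let $Y$ have law $\LaN(X,\cdot)$.

{\rm(i)} $\PP(x_1,\dots,x_{n-1}\in Y,\ x_n\notin Y)\le Ct^{N-n}$.

{\rm(ii)} If $tx_n\notin X$, then $\PP(x_n\notin Y)\ge ct^{N-n}$.
\end{proposition}

\begin{proof}
If $x_n=x^+_i$, then by (L1) exactly $i-1$ particles of $Y$ are greater than $x_n$. If $x_n=x_i^-$, exactly $i-1$ are less than $x_n$. So all nonzero values of $\chi_Y(x_n)$ have the same sign, and \eqref{char} gives
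\begin{equation}\label{abs}
\E\,|\chi_Y(x_n)|=\frac{1-t}{1-t^N}\prod_{j\ne n}|tx_n-x_j|.
\end{equation}

Put $\Pi:=|x_1\cdots x_{n-1}|\,|x_n|^{N-n}$. By \eqref{sparse}, the product $\prod_{j\ne n}\max(t|x_n|,|x_j|)$ lies between $t^{N-n}\Pi$ and $t^{N-n-1}\Pi$. By Lemma \ref{prod}, the right side of \eqref{abs} is at most $Ct^{N-n}\Pi$. It is at least $ct^{N-n}\Pi$ if $tx_n\notin X$.

On the left side, $\chi_Y(x_n)=0$ if $x_n\in Y$. Since $|y_j|\le|x_j|$, we have $\prod_j\max(|x_n|,|y_j|)\le\Pi$, with equality if $x_1,\dots,x_{n-1}\in Y$. If $x_n\notin Y$, then (L1) shows that the second part of Lemma \ref{prod} applies to $S=Y$ and $z=x_n$. Thus $|\chi_Y(x_n)|\le C\Pi$ always, and $|\chi_Y(x_n)|\ge c\Pi$ on the event in (i). Both claims follow.
\end{proof}

For $A\in\Om_n$, let $[A]\subset\wt\Om$ be the set of configurations with head $A$. It is open and closed, so
\begin{equation}\label{cylconv}
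M_N[A]\to M_\infty[A]\qquad(N\to\infty).
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem \ref{thmA}]
By (L3) and Proposition \ref{move}(i), for $N'>n$ we have
$$
\big\|M_{N'}^{[n]}-M_{N'-1}^{[n]}\big\|\le C\sum_{j\le n}t^{N'-j}\le \frac{C}{1-t}\,t^{N'-n}.
$$
Sum over $N'>N$ and use \eqref{cylconv}.
\end{proof}

\section{The probability of a head}\label{s3}

\subsection{A symmetric form of the interaction}

For $u\in\C\setminus\R_{\ge0}$ and $s=\log_q|u|$, put $\Th(u):=q^{\binom s2}|\theta(u)|$, where $\binom s2=s(s-1)/2$. Equivalently,
\begin{equation}\label{reflect}
|(u;q)_\infty|=\frac{q^{-\binom s2}\,\Th(u)}{|(q/u;q)_\infty|}.
\end{equation}
From $\theta(qu)=-\theta(u)/u$ and $\theta(q/u)=\theta(u)$ we get $\Th(qu)=\Th(u)=\Th(1/u)$. Hence $\Th\asymp1$ on each ray other than $\R_{>0}$. The definition of $\psi$ becomes $\psi(u)=\Th(tu)/\Th(u/t)$.

Put $T_j:=\Th(\rho t^j)$ and, for $X\in\Om_N$,
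$$
U(X):=\prod_{j=0}^{N-1}T_{l_j-k_j}^{-1}\prod_{1\le i<j\le N}|x_i|^{2\tau}\phi(x_j/x_i).
$$

\begin{lemma}\label{symm}
$C_N(|X^+|)\,V(X)=T_0T_1\cdots T_{N-1}\,U(X)$.
\end{lemma}

\begin{proof}
For $x>0>y$ one has $x^{2\tau}\phi(y/x)=\psi(y/x)^{-1}|y|^{2\tau}\phi(x/y)$. Also $\psi(x^-_h/x^+_i)=\psi(\rho t^{h-i})=T_{h-i+1}/T_{h-i-1}$. Let $l(i)$ be the number of negative particles that come before $x_i^+$ in the list $x_1,x_2,\dots$. The claim reduces to
$$
\prod_{i=1}^{|X^+|}\ \prod_{h=l(i)+1}^{N-i}\frac{T_{h-i+1}}{T_{h-i-1}}=\prod_{j=0}^{N-1}\frac{T_j}{T_{l_j-k_j}}.
$$
Both sides depend only on the word formed by the signs of $x_1,\dots,x_N$, and both equal $1$ if all signs are minus. Changing a final minus to a plus affects neither side. Replacing an adjacent pair $-+$, made of the $h$th minus and the $i$th plus, by $+-$ multiplies both sides by $T_{h-i+1}/T_{h-i-1}$. These moves produce every word.
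\end{proof}

So we may replace $C_NV$ by $U$ in \eqref{MN}. The function $\phi$ is positive on $[-1,t]$, and $|\log\phi(u)|\le C|u|$ there. By \eqref{sparse}, for every configuration and $0\le\ell\le n$,
\begin{equation}\label{cut}
\sum_{i\le n-\ell,\ j>n}|\log\phi(x_j/x_i)|\le Ct^{\ell/2}.
\end{equation}

\subsection{The $q$-Selberg sum}

Let $z=(z_+,z_-)$ with $z_-<0<z_+$. Let $\Om_m(z)$ be the set of $m$-particle configurations \eqref{conf} with $z_\pm$ in place of $\z_\pm$ and with all $\la_i^\pm\ge0$. Define $U_z$ like $U$, with $z_-/z_+$ in place of $\rho$, and put
$$
S_m(z;g,g'):=\sum_{Y\in\Om_m(z)}U_z(Y)\prod_{y\in Y}|y|\frac{(qy/z_+,qy/z_-;q)_\infty}{(gy,g'y;q)_\infty}.
$$
By Lemma \ref{symm}, this is the total mass of the multivariable big $q$-Jacobi weight, up to a factor independent of $g,g'$. It was evaluated by Tarasov and Varchenko \cite[Theorem (E.10)]{TV} and by Stokman \cite[Corollary 7.6]{S}; see also \cite[Corollary 4.3]{IF}. We quote only the dependence on $g,g'$, which is unaffected by normalization. As meromorphic functions,
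\begin{equation}\label{selberg}
\frac{S_m(z;g,g')}{S_m(z;0,0)}=\prod_{j=0}^{m-1}\frac{(gg'z_+z_-t^{m-1+j};q)_\infty}{(gz_+t^j,gz_-t^j,g'z_+t^j,g'z_-t^j;q)_\infty}.
\end{equation}

\begin{lemma}\label{S00}
With $s:=\log_q|z_-/z_+|$ and a positive constant depending only on $m,q,t$,
$$
S_m(z;0,0)=\const\cdot|z_+z_-|^{(m+\tau m(m-1))/2}\,q^{-ms^2/2}.
$$
\end{lemma}

\begin{proof}
In \eqref{selberg} put $g'=0$, multiply by $\prod_{j<m}(gz_+t^j;q)_\infty$, and let $g\to t^{1-m}/z_+$. The terms of the series are then $O(\prod_{y\in Y}|y|)$, so we may pass to the limit termwise. A term with $k$ positive particles contains the factor
$$
\prod_{i=1}^k\ \prod_{0\le j<\la_i^+}(1-t^{i-m}q^j)\cdot\prod_{i=k+1}^m(t^{i-m};q)_\infty,
$$
which vanishes unless $k=m$ and $\la^+_m=0$. Only $Y=\{z_+,z_+t,\dots,z_+t^{m-1}\}$ survives, and we obtain
$$
S_m(z;0,0)=\const\cdot z_+^{m+\tau m(m-1)}\prod_{j=0}^{m-1}\frac{\theta(t^{-j}z_-/z_+)}{\Th(t^{-j}z_-/z_+)}.
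$$
The $j$th factor is $q^{-\binom{s-\tau j}2}$, and the lemma follows.
\end{proof}

\subsection{Summation over the inner particles}

Let $A=(x_1,\dots,x_n)\in\Om_n$ have $k$ positive and $l$ negative particles. Call $x$ \emph{admissible} if $(A,x)$ is a head of length $n+1$. Every point of $\z_+t^kq^\Z\cup\z_-t^lq^\Z$ with $|x|\le t|x_n|$, that is, with $v_{n+1}\ge v_n$, is admissible. The admissible points form two progressions $z_\pm q^{\Z_{\ge0}}$, where $z_\pm=z_\pm(A)$ satisfy
\begin{equation}\label{zpm}
qt|x_n|\le|z_\pm|\le|x_n|.
\end{equation}
The continuations of $A$ by $m$ particles are exactly the elements of $\Om_m(z)$.

Put $\xi_\pm:=\ga t^{-n}z_\pm$, and define
\begin{gather*}
B(A):=\prod_{j=0}^{l-1}\Th(\ga\z_+t^{-j})^2\prod_{j=0}^{k-1}\Th(\ga\z_-t^{-j})^2,\\
G(A):=B(A)\prod_{j=0}^{n-1}T_{l_j-k_j}^{-1}\ \prod_{j=1}^nq^{v_j^2}w(x_j)\prod_{i<j\le n}\phi(x_j/x_i),\\
H_m(A):=\prod_{i=0}^{m-1}\frac{|(qt^i/\xi_+,qt^i/\xi_-;q)_\infty|^2}{(-qt^i/|\xi_+\xi_-|;q)_\infty},\qquad H(A):=\lim_{m\to\infty}H_m(A).
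\end{gather*}

\begin{lemma}\label{Hlem}
With $v:=\max(v_n,0)$, we have $\log_qH(A)=\frac2{3\tau}v^3+O(1+v^2)$. In particular, $H\le C$, and $H(A)\ge c(K)>0$ whenever $v_n\le K$.
\end{lemma}

\begin{proof}
Let $u$ lie on a fixed ray other than $\R_{>0}$, and let $s=\log_q|u|$. Then $\log_q|(q/u;q)_\infty|$ is $O(q^{-s})$ for $s\le0$. By \eqref{reflect} it is $-\binom s2+O(1)$ for $s\ge0$. Hence, with $s_+:=\max(s,0)$,
$$
\sum_{i\ge0}\log_q|(qt^i/u;q)_\infty|=-\frac{s_+^3}{6\tau}+O(1+s_+^2).
$$
By \eqref{zpm}, $\log_q|\xi_\pm|=v_n+O(1)$. So the leading term of $\log_qH$ is $(-4v^3+(2v)^3)/(6\tau)$.
\end{proof}

Fix $\eps>0$ such that $w>0$ on $[-\eps,\eps]$. Then $|\log w(x)|\le C|x|$ on this interval. Call $A$ \emph{deep} if $|x_n|\le\eps$ and $w(x_j)>0$ for all $j\le n$. The second condition matters only in the degenerate series, and heads violating it have probability zero.

\begin{proposition}\label{cyl}
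There are numbers $c_n>0$ such that
$$
M_\infty[A]\asymp c_n\,G(A)H(A)
$$
uniformly over all $n\ge1$ and all deep $A\in\Om_n$. They depend on $(\al,\be,\ga,\de)$ only through $|\ga|$.
\end{proposition}

\begin{proof}
Let $N=n+m$ and $g=\ga t^{1-N}$. For $Y\in\Om_m(z)$,
\begin{equation}\label{split}
U(A\cup Y)=U(A)\,U_z(Y)\prod_{x\in A}|x|^{2\tau m}\prod_{x\in A,\,y\in Y}\phi(y/x).
\end{equation}
The last product is $\asymp1$ by \eqref{cut}. By \eqref{sparse} and \eqref{zpm}, so are $\prod_{y\in Y}w(y)$ and $\prod_{y\in Y}(qy/z_+,qy/z_-;q)_\infty$. Therefore
\begin{equation}\label{step1}
M_N[A]\asymp\frac1{Z_N}\,U(A)\prod_{j=1}^n\frac{|x_j|^{2\tau m+1}w(x_j)}{|(gx_j;q)_\infty|^2}\cdot S_m(z;g,\bar g),
\end{equation}
where $Z_N$ does not depend on $n$ or $A$.

We write $\doteq$ for equality up to a positive factor depending only on $N,n,q,t,\z_\pm,|\ga|$. The total power of $|x_j|$ in front of $S_m$ is $2\tau(N-j)+1$, and $\log_q|gx_j|=v_j-\tau(N-j)$. So \eqref{reflect} gives
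\begin{equation}\label{step2}
\prod_{j=1}^n\frac{|x_j|^{2\tau(N-j)+1}}{|(gx_j;q)_\infty|^2}\doteq\prod_{j=1}^nq^{v_j^2}\,\frac{|(q/(gx_j);q)_\infty|^2}{\Th(gx_j)^2}.
\end{equation}

Next put $u_\pm:=\log_q|\xi_\pm|$. By Lemma \ref{S00} and \eqref{selberg}, with $i=m-1-j$,
$$
S_m(z;g,\bar g)\doteq\prod_{i=0}^{m-1}q^{(u_++u_-)(\frac12+\tau i)-\frac12(u_+-u_-)^2}\,\frac{(-|\xi_+\xi_-|t^{-i};q)_\infty}{|(\xi_+t^{-i},\xi_-t^{-i};q)_\infty|^2}.
$$
Apply \eqref{reflect} to each symbol. The exponent of $q$ in the $i$th factor becomes
$$
(u_++u_-)(\tfrac12+\tau i)-\tfrac12(u_+-u_-)^2-\tbinom{u_++u_--\tau i}2+2\tbinom{u_+-\tau i}2+2\tbinom{u_--\tau i}2,
$$
and all terms containing $u_\pm$ cancel. Moreover, $\xi_+\in\ga\z_+t^{-l}q^\Z$ and $\xi_-\in\ga\z_-t^{-k}q^\Z$. Since $k+l=n$, this gives $\Th(-|\xi_+\xi_-|t^{-i})=\Th(|\ga|^2\z_+\z_-t^{-n-i})$. Thus
\begin{equation}\label{step3}
S_m(z;g,\bar g)\doteq H_m(A)\prod_{j=l}^{N-k-1}\Th(\ga\z_+t^{-j})^{-2}\prod_{j=k}^{N-l-1}\Th(\ga\z_-t^{-j})^{-2}.
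\end{equation}

We have $gx_i^\pm\in\ga\z_\pm t^{i-N}q^\Z$. So the factors $\Th(gx_j)^{-2}$ in \eqref{step2} extend both products in \eqref{step3} up to $j=N-1$. The result is $B(A)$ times a factor independent of $n$ and $A$, which we absorb into $Z_N$. As $N\to\infty$ with $A$ fixed, $H_m(A)\to H(A)$ and $(q/(gx_j);q)_\infty\to1$. Hence
\begin{equation}\label{step4}
M_N[A]\asymp\frac{\kappa_{N,n}}{Z_N}\,G(A)H(A)\qquad\text{for }N\ge N(A),
\end{equation}
with uniform constants, where $\kappa_{N,n}$ collects the factors hidden in $\doteq$.

For large $n$, some deep head of length $n$ has positive $M_\infty$-probability. By \eqref{step4} and \eqref{cylconv}, all of them do. Every deep head extends to longer deep heads, so all deep heads have positive probability. Now divide \eqref{step4} by the same relation for a fixed deep head of length $1$, and let $N\to\infty$. This proves the claim with $c_n:=\limsup_N\kappa_{N,n}/\kappa_{N,1}$.
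\end{proof}

\section{The limit measure and the lower bound}\label{s4}

In this section $\PP$ and $\E$ refer to $M_\infty$.

\subsection{Some estimates}

By \eqref{cut}, for any head $A$ of length $n\ge0$ and any admissible $x$ with $|x|\le\eps$,
\begin{equation}\label{Gstep}
G(A,x)\asymp q^{v_{n+1}^2}G(A).
\end{equation}
As $x$ varies, $v_{n+1}$ ranges within two arithmetic progressions of step $1$. Put
$$
\LL(A):=q^{-v_n^2/2}/H(A),\qquad A\in\Om_n.
$$
By Lemma \ref{Hlem}, $\LL(A)\ge c\,q^{-v_n^2/2}$.

\begin{proposition}\label{trans}
Let $A\in\Om_n$ be deep.

{\rm(i)} If $x$ is admissible and $|v_{n+1}|\le K$, then $\PP(x_{n+1}=x\mid A_n=A)\ge c(K)>0$.

{\rm(ii)} $\E(\LL(A_{n+1})\mid A_n=A)\le\frac12\LL(A)+C$.
\end{proposition}

\begin{proof}
By Proposition \ref{cyl} and \eqref{Gstep},
$$
\PP(x_{n+1}=x\mid A_n=A)\asymp\frac{c_{n+1}}{c_n}\,q^{v_{n+1}^2}\,\frac{H(A,x)}{H(A)}.
$$
Sum this over $x$ for the head $(x_1,tx_1,\dots,t^{n-1}x_1)$, where $x_1\in(0,\eps]$ is fixed. Here $v_n=v_1$, so Lemma \ref{Hlem} gives $c_{n+1}\asymp c_n$. Now (i) follows from the same lemma.

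The expectation in (ii) is at most
$$
\frac C{H(A)}\sum_xq^{v_{n+1}^2/2}\le\frac{C'}{H(A)}=C'q^{v_n^2/2}\LL(A).
$$
This is at most $\frac12\LL(A)$ if $|v_n|$ is large, and it is bounded otherwise.
\end{proof}

Let $\nu:=\min\{n:|x_n|\le\eps\}$. Almost surely $A_n$ is deep for all $n\ge\nu$.

\begin{proposition}\label{tight}
We have $\PP(\nu>n)\le Ce^{-cn}$ and $\E(\LL(A_n);\,\nu\le n)\le C$. Consequently,
\begin{equation}\label{gauss}
\PP(|v_n|>K)\le Cq^{K^2/2}+Ce^{-cn},\qquad K\ge0.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{sparse}, the first bound follows once $\PP(|x_1|>R)\le CR^{-\eta}$ for some $\eta>0$. In the degenerate series $x_1$ is bounded, so consider the principal series. By Proposition \ref{move}(i) there is $N_0$ such that the links from any level $N>N_0$ down to $N_0$ preserve $x_1$ with probability at least $\frac12$, whatever the starting configuration. Hence $\PP(|x_1|>R)\le2M_{N_0}(|x_1|>R)$. On $\Om_{N_0}$ we have $U(X)\le C\prod_{x\in X}\max(1,|x|)^{2\tau(N_0-1)}$. Together with \eqref{reflect} this gives
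$$
M_{N_0}(X)\le C\prod_{x\in X}\min(|x|,|x|^{-\eta}),\qquad q^\eta:=\frac{\al\be}{q\ga\de}<1.
$$
The particles lie on finitely many $q$-lattices, so the required bound follows by summation.

For the second bound, fix a head $A$ of length $j-1\ge0$ and of positive probability, with no particles in $[-\eps,\eps]$. Let $x$ range over the admissible points of $[-\eps,\eps]$. By Proposition \ref{cyl} and \eqref{Gstep},
$$
\E(\LL(A_j)\mid A_{j-1}=A,\ \nu=j)\asymp\frac{\sum_xq^{v_j^2/2}}{\sum_xq^{v_j^2}H(A,x)}.
$$
The numerator is bounded. All points of the relevant lattice in $(0,t\eps]$ are admissible, and their values of $v_j$ form a progression starting below $\log_q|\ga t\eps|+1$. One of them therefore has $|v_j|\le C$, so the denominator is at least $c$. Thus $\E(\LL(A_j);\,\nu=j)\le C\,\PP(\nu=j)$. Iterate Proposition \ref{trans}(ii) from $j$ to $n$ and sum over $j\le n$.

Finally, \eqref{gauss} is Markov's inequality.
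\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{thmA}}

Consider the events
$$
E_n:=\{|v_n|\le K,\ |x_{n+1}|<t|x_n|\}.
$$
We claim that $\inf_n\PP(E_n)>0$ for a suitable $K$. For large $n$ this follows from Propositions \ref{tight} and \ref{trans}(i), since there is always an admissible point with $v_n<v_{n+1}\le v_n+1$. The remaining $n$ are covered by enlarging $K$, since all deep heads have positive probability. By the upper bound, there is a fixed $m\ge1$ such that $M_{N+m}(E_n)\ge c$ for all $n\le N$.

Let $f:=(1+e^{-v_n})^{-1}$, a function of the head of length $n$ with values in $[0,1]$. A link cannot decrease $v_n$, so $M_{N'}(f)$ decreases to $M_\infty(f)$ as $N'\ge n$ grows. Suppose $X\in E_n$ and $x_n\notin Y$. By (L1), at most $n-1$ particles of $Y$ exceed $q_*|x_n|$ in modulus. So $v_n$ increases by at least $\min(1,\tau)$, and $f(Y)-f(X)\ge c$. Since $tx_n\notin X$ on $E_n$, Proposition \ref{move}(ii) gives
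$$
\big\|M_N^{[n]}-M_\infty^{[n]}\big\|\ge M_N(f)-M_\infty(f)\ge M_{N+m-1}(f)-M_{N+m}(f)\ge c\,t^{N+m-n}.
$$
As $m$ is fixed, Theorem \ref{thmA} is proved. \qed

\subsection{Proof of Theorem \ref{thmB}}

(i) By Proposition \ref{tight} and Fatou's lemma, for almost every $X$ there is $K$ such that $A_n$ is deep and $|v_n|\le K$ for infinitely many $n$. For each such $n$, both $z_+$ and $z_-$ have conditional probability at least $c(K)$, by Proposition \ref{trans}(i). So $M_\infty[A_{n+1}]\le(1-c(K))M_\infty[A_n]$. Hence $M_\infty(\{X\})=0$ for almost every $X$, which means that there are no atoms.

(ii) Apply the Borel--Cantelli lemma to \eqref{gauss}, with $K$ a large multiple of $\sqrt{\log n}$.

(iii) Let $\omega_0:=\arg\ga$. For $\omega$ near $\omega_0$, let $M^\omega_\infty$ and $B^\omega$ be defined with $|\ga|e^{i\omega}$ in place of $\ga$ and with the same $\al,\be$. The displacements and the numbers $c_n$ do not change. The ratio $M^\omega_\infty[A_n]/M_\infty[A_n]$ has expectation at most $1$, so almost surely it is at most $n^2$ for large $n$. By (ii) and Lemma \ref{Hlem}, $\log H(A_n)=o(n)$ for both parameter values. Proposition \ref{cyl} now gives, almost surely,
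\begin{equation}\label{ratio}
\limsup_{n\to\infty}\frac1n\log\frac{B^\omega(A_n)}{B(A_n)}\le0.
\end{equation}

The limits
$$
F_\pm(\omega):=\lim_{n\to\infty}\frac1n\sum_{j<n}\log\Th(|\ga|e^{i\omega}\z_\pm t^{-j})^2
$$
exist and are smooth in $\omega$. They are finite averages if $\tau$ is rational, and integrals over $\R_{>0}/q^\Z$ otherwise, by equidistribution. Use \eqref{ratio} for a countable dense set of $\omega$. Almost surely, for every limit point $p'$ of $k_n/n$, the function $(1-p')F_++p'F_-$ has a local maximum at $\omega_0$.

The product formula for $\theta$ gives
$$
\frac{d}{d\omega}\Big|_{\omega_0}\log\Th(|\ga|e^{i\omega}\z)^2=2\operatorname{Im}\ga\sum_{x\in\z q^\Z}\frac x{|1-\ga x|^2},\qquad\z\in\R\setminus\{0\}.
$$
So $F'_\pm(\omega_0)=\pm\const\cdot I_\pm$ with a common nonzero constant, where for irrational $\tau$ we put $I_\pm:=\int_0^\infty|1\mp\ga x|^{-2}dx$. Therefore $p'=I_+/(I_++I_-)$. In the irrational case $I_+:I_-=(\pi-|\omega_0|):|\omega_0|$. In both cases $p'=p$. \qed

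\section{The tail process}\label{s5}

Define a shift on sequences by $(\si X)_j:=t^{-1}x_{j+1}$, so that $v_j(\si X)=v_{j+1}(X)$. Let $x^+_{(n)}$ and $x^-_{(n)}$ be the first positive and the first negative term among $x_{n+1},x_{n+2},\dots$. They exist almost surely because $0<p<1$. By \eqref{conf} and $k_n+l_n=n$,
\begin{equation}\label{inv}
x^+_{(n)}x^-_{(n)}\in\z_+\z_-t^nq^\Z.
\end{equation}

\subsection{Loss of memory for rational $\tau$}

Let $\tau=a/b$ in lowest terms. Let $\mu$ and $\mu'$ be two limit measures with the same $q,t,\z_\pm,\ga$ and possibly different $(\al,\be)$. We choose a common $\eps$ for them. For a deep head $A$ of length $n$, let $\mu_A$ be the law of $\si^nX$ under $\mu$ given $A_n=A$.

A \emph{pair} $(A,A')$ consists of heads that are deep for $\mu$ and $\mu'$ respectively, with lengths $n\equiv n'\pmod b$. We define its \emph{overlap} $\ell$ as follows. If the numbers of positive particles in $A$ and $A'$ differ modulo $b$, then $\ell=0$. Otherwise $\ell$ is the largest integer in $[0,\min(n,n')]$ such that
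$$
t^{-n}x_{n-j}=t^{-n'}x'_{n'-j},\qquad |x_{n-j}|\le\eps,\quad|x'_{n'-j}|\le\eps\qquad(0\le j<\ell).
$$

\begin{lemma}\label{cont}
There is $C_1\ge t^{-1}$ such that $\|\mu_A-\mu'_{A'}\|\le C_1t^{\ell/2}$ for every pair.
\end{lemma}

\begin{proof}
We may assume $\ell\ge2$. Since $t^b\in q^\Z$, the lattices for the next particle agree after rescaling by $t^{-n}$ and $t^{-n'}$. A lattice point $x$ is admissible for $A$ if and only if $x\prec x_n$ and $|x|\le t|x_j|$ for all $x_j$ of the same sign as $x$. For $j\le n-2$ the last condition follows from $x\prec x_n$ by \eqref{sparse}. Hence $t^{-n}z_\pm(A)=t^{-n'}z_\pm(A')=:\wt z_\pm$.

By \eqref{split}, the law of $\si^nX$ under $M_{n+m}$ given $A_n=A$ is the measure on $\Om_m(\wt z)$ with weights proportional to
$$
U_{\wt z}(Y)\prod_{y\in Y}\Big(\frac{|y|}{|(\ga t^{1-m}y;q)_\infty|^2}\;w(t^ny)\prod_{x\in A}\phi(t^ny/x)\Big).
$$
The corresponding weights for $A'$ differ only in the factors $w$ and in the factors $\phi$ coming from particles outside the overlap. The product of these factors is $\exp O(t^{\ell/2})$, by \eqref{cut} and because $\sum_y|t^ny|\le C|x_n|\le C'\eps t^{\ell/2}$. So the two conditional laws are at distance $O(t^{\ell/2})$, uniformly in $m$. Let $m\to\infty$ and use \eqref{cylconv}.
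\end{proof}

\begin{proposition}\label{mixing}
For every pair and every $j\ge0$,
\begin{equation}\label{forget}
\|\si^j\mu_A-\si^j\mu'_{A'}\|\le Ce^{-cj}\big(1+\LL(A)+\LL(A')\big).
\end{equation}
Moreover, $\|\si^n\mu-\si^{n'}\mu'\|\le Ce^{-cn}$ whenever $n'\ge n$ and $n'\equiv n\pmod b$.
\end{proposition}

\begin{proof}
Put $D:=\min(1,4C_1t^{\ell/2})$ and $W:=\LL(A)+\LL(A')$. Fix $h>b$ with $4C_1t^{(h-b)/2}\le\frac12$. We define a Markov chain on pairs. In one step, each head is extended by $h$ particles according to its own conditional law. If $D<1$, the two rescaled extensions are coupled maximally. If $D=1$, they are independent. A tilde marks values after one step.

By Proposition \ref{trans}(ii), $\E\wt W\le\frac12W+K_1$ for some constant $K_1$.

If $D<1$, then by Lemma \ref{cont} the overlap grows by $h$ except with probability at most $D/4$. So $\E\wt D\le t^{h/2}D+D/4\le D/2$.

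Suppose $D=1$ and $W\le4K_1$. Then the last displacements of both heads are bounded in modulus by a constant $K$. Append $b$ particles to each head, with increments of $v$ in $[0,1)$, choosing the signs so that the numbers of positive particles become congruent modulo $b$. The rescaled lattices now agree. Next append to each head the positive particle with $v\in[K+b,K+b+1)$. Then append $h-b-1$ further particles, each equal to $t$ times the preceding one. The new overlap is at least $h-b$, so $\wt D\le\frac12$. By Proposition \ref{trans}(i), this outcome has probability at least $2\eta$ for a constant $\eta>0$. Thus $\E\wt D\le1-\eta$.

Let $\Phi:=\sqrt{D(1+\la W)}$ with $\la>0$. The Cauchy--Schwarz inequality gives $(\E\wt\Phi)^2\le\E\wt D\cdot(1+\frac12\la W+\la K_1)$. From the two cases above and the remaining case $D=1$, $W>4K_1$, we obtain
$$
\Big(\frac{\E\wt\Phi}{\Phi}\Big)^2\le\max\Big\{\frac{1+\la K_1}2,\ (1-\eta)(1+\la K_1),\ \frac{1+3\la K_1}{1+4\la K_1}\Big\}.
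$$
This is less than $1$ for small $\la$, so $\E\Phi$ decays exponentially along the chain. By Lemma \ref{cont}, $\|\si^{ih}\mu_A-\si^{ih}\mu'_{A'}\|$ is at most the expected value of $D\le\Phi$ after $i$ steps. Applying $\si$ does not increase the distance, so \eqref{forget} follows.

For the last claim, take $j=\lfloor n/2\rfloor$, average \eqref{forget} over the heads of lengths $n-j$ and $n'-j$, and use Proposition \ref{tight}.
\end{proof}

\subsection{Proof of Theorem \ref{thmC} for rational $\tau$}

(ii) By Proposition \ref{mixing}, $\si^{bn}M_\infty$ converges exponentially fast in total variation to a $\si^b$-invariant measure $\T^+$, which does not depend on $(\al,\be)$. Extend it to a $\si^b$-invariant measure on two-sided sequences $(x_j)_{j\in\Z}$, and let $\T$ be the law of the set $\{x_j\}$. By \eqref{sparse} this set is locally finite in $\R\setminus\{0\}$. Its law is invariant under dilation by $Q$. By \eqref{gauss}, the displacements of the two-sided sequence have Gaussian tails.

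Let $h=\lfloor n/2\rfloor$. The sets $Q^{-n}X$ and $Q^{-h}\si^{b(n-h)}X$ agree in $[-R,R]$ unless $v_{b(n-h)+1}\ge ah+\log_q|\ga R|$. By \eqref{gauss} this event has exponentially small probability. In the same way, the two-sided sets $Q^{-h}\{x_j\}_{j\in\Z}$ and $Q^{-h}\{x_j\}_{j\ge1}$ agree in $[-R,R]$ outside an event of exponentially small probability. Since $\|\si^{b(n-h)}M_\infty-\T^+\|\le Ce^{-cn}$, part (ii) follows.

(iii) Let $E$ be a Borel set of sequences with $\si^{-1}E=E$. By \eqref{forget} with $\mu'=\mu$, the probability $M_\infty(E\mid A_n=A)$ is the same for all deep $A$ of length $n$. These conditional probabilities converge almost surely to the indicator of $E$, so $M_\infty(E)\in\{0,1\}$. Also $\T^+(E)=M_\infty(E)$. Combined with Birkhoff's theorem, this shows that there is a finite nonrandom $\bar v$ such that, $\T^+$-almost surely,
\begin{equation}\label{mean}
\frac1n\sum_{j=1}^nv_j\to\bar v.
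\end{equation}
Property \eqref{inv} is preserved by $\si^b$, so it holds almost surely for the two-sided sequence, for all $n\in\Z$.

Suppose two such sequences satisfy \eqref{mean} and \eqref{inv}, and $\{x'_j\}=r\{x_j\}$ as sets. Then $x'_{j+h}=rx_j$ for some $h\in\Z$ and all $j$. Hence $v'_{j+h}=v_j+\log_qr-\tau h$, and \eqref{mean} forces $r=t^h$. Next, \eqref{inv} gives $r^2t^n\in t^{n+h}q^\Z$, so $r\in q^\Z$. Thus $r\in q^\Z\cap t^\Z=Q^\Z$. For every other $r$, the measure $\T$ and its dilate are concentrated on disjoint sets.

(i) If $r\in Q^\Z$, convergence follows from (ii). Conversely, suppose $r^{-n}X$ converges in law. The limit is invariant under dilation by $r$. Write $r^{-n}=s_nQ^{-j_n}$ with $s_n\in[Q,1]$ and $j_n\in\Z$, and pass to a subsequence along which $s_n$ converges. By (ii), the limit is a dilate of $\T$. So $\T$ is invariant under dilation by $r$, and $r\in Q^\Z$ by (iii). \qed

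\subsection{Proof of Theorem \ref{thmC}(i) for irrational $\tau$}

We first show that long runs of one sign are unlikely:
\begin{equation}\label{runs}
\lim_{h\to\infty}\limsup_{n\to\infty}M_\infty(x_{n+1},\dots,x_{n+h}\text{ have the same sign})=0.
\end{equation}
By Proposition \ref{tight} and Markov's inequality, outside an event of probability $Cq^{K^2/2}+Ce^{-cn}$ the head $A_n$ is deep and at least half of the indices $j\in[n,n+h)$ have $|v_j|\le K$. After each such index, each sign has conditional probability at least $c(K)$. So the upper limit in \eqref{runs} is at most $Cq^{K^2/2}+2(1-c(K))^{h/2}$. Let $h\to\infty$ and then $K\to\infty$.

Now suppose $r^{-m}X\to X_*$ in law, where $r=t^s$ and $s>0$. Choose $R>0$ such that $\pm R\notin X_*$ almost surely. For a set having points of both signs in $(-R,R)$, let $y_+$ and $y_-$ be its largest and smallest points there, and put $J:=\log_q|y_+y_-|\in\R/\Z$.

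Let $n_m:=\#\{x\in X:|x|\ge Rr^m\}$. We have $n_m\ge n$ if and only if $v_n\le\log_q|\ga R|+\tau(ms-n+1)$. So by \eqref{gauss} the integers $n_m-\lfloor ms\rfloor$ form a tight sequence. By \eqref{runs} and \eqref{gauss}, the points $y_\pm(r^{-m}X)$ stay away from $0$ in probability. Hence $J$ is almost surely defined and continuous at $X_*$, and $J(r^{-m}X)$ converges in law.

On the other hand, \eqref{inv} gives
$$
J(r^{-m}X)=\log_q|\z_+\z_-|+\vartheta_m+\tau(n_m-\lfloor ms\rfloor),\qquad\vartheta_m:=-\tau\{ms\}-m\tau s,
$$
where braces denote the fractional part. By tightness there are $K$ and $c$ such that the law of $J(r^{-m}X)$ has an atom of mass at least $c$ in the set $\log_q|\z_+\z_-|+\vartheta_m+\tau\{-K,\dots,K\}$. The limit law then has the same property with $\vartheta_m$ replaced by any of its limit points. There are only finitely many atoms of mass at least $c$, so $(\vartheta_m)$ has finitely many limit points in $\R/\Z$.

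This is impossible. If $s$ is rational, then $\tau s$ is irrational, and $\vartheta_m$ is dense as $m$ runs over the multiples of the denominator of $s$. If $s$ is irrational, the limit points of $(ms,m\tau s)$ in $(\R/\Z)^2$ form a closed subgroup that projects onto the first factor. Such a subgroup contains an arc $\{(u,du):0<u<1\}$ with a rational slope $d$. Then all the numbers $-(\tau+d)u$ are limit points of $(\vartheta_m)$, and $\tau+d\ne0$. This contradiction completes the proof. \qed

\begin{thebibliography}{HMS}

\bibitem[AGL]{AGL} M. Aizenman, S. Goldstein, J. L. Lebowitz, \emph{Bounded fluctuations and translation symmetry breaking in one-dimensional particle systems}, J. Stat. Phys. 103 (2001).

\bibitem[AJJ]{AJJ} M. Aizenman, S. Jansen, P. Jung, \emph{Symmetry breaking in quasi-1D Coulomb systems}, Ann. Henri Poincar\'e 11 (2010).

\bibitem[C]{C} C. Cuenca, \emph{Asymptotic formulas for Macdonald polynomials and the boundary of the $(q,t)$-Gelfand--Tsetlin graph}, SIGMA 14 (2018); arXiv:1704.02429.

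\bibitem[CGO]{CGO} C. Cuenca, V. Gorin, G. Olshanski, \emph{The elliptic tail kernel}, Int. Math. Res. Not. (2021); arXiv:1907.11841.

\bibitem[G]{G} V. Gorin, \emph{The $q$-Gelfand--Tsetlin graph, Gibbs measures and $q$-Toeplitz matrices}, Adv. Math. 229 (2012); arXiv:1011.1769.

\bibitem[GM]{GM} V. Gorin, A. W. Marcus, \emph{Crystallization of random matrix orbits}, Int. Math. Res. Not. (2020); arXiv:1706.07393.

\bibitem[GO]{GO} V. Gorin, G. Olshanski, \emph{A quantization of the harmonic analysis on the infinite-dimensional unitary group}, J. Funct. Anal. 270 (2016); arXiv:1504.06832.

\bibitem[HMS]{HMS} M. Hairer, J. C. Mattingly, M. Scheutzow, \emph{Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations}, Probab. Theory Related Fields 149 (2011).

\bibitem[IF]{IF} M. Ito, P. J. Forrester, \emph{A bilateral extension of the $q$-Selberg integral}, Trans. Amer. Math. Soc. 369 (2017); arXiv:1309.0001.

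\bibitem[JLS]{JLS} S. Jansen, E. H. Lieb, R. Seiler, \emph{Symmetry breaking in Laughlin's state on a cylinder}, Comm. Math. Phys. 285 (2009); arXiv:0711.1467.

\bibitem[K]{K} H. Kunz, \emph{The one-dimensional classical electron gas}, Ann. Physics 85 (1974).

\bibitem[O1]{O1} G. Olshanski, \emph{Macdonald polynomials and extended Gelfand--Tsetlin graph}, Selecta Math. 27 (2021); arXiv:2007.06261.

\bibitem[O2]{O2} G. Olshanski, \emph{Macdonald-level extension of beta ensembles and large-$N$ limit transition}, Comm. Math. Phys. 385 (2021); arXiv:2007.06264.

\bibitem[O3]{O3} G. Olshanski, \emph{Infinite-dimensional $q$-Jacobi Markov processes}, arXiv:2502.20813.

\bibitem[S]{S} J. V. Stokman, \emph{On $BC$ type basic hypergeometric orthogonal polynomials}, Trans. Amer. Math. Soc. 352 (2000); arXiv:q-alg/9707005.

\bibitem[TV]{TV} V. Tarasov, A. Varchenko, \emph{Geometry of $q$-hypergeometric functions, quantum affine algebras and elliptic quantum groups}, Ast\'erisque 246 (1997).

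\end{thebibliography}

\end{document}
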